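\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Decreasing majorants for convolution powers]
{A short proof of the Ritt property and of weak type maximal
inequalities for convolution powers on $\ell^1(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Cuny's theorems on convolution powers of
probability measures on $\Z$. Under his hypothesis ${\bf (H)}$, the kernels
$n^m\mu^{*n}*(\delta_0-\mu)^{*m}$ have symmetric decreasing majorants that
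are bounded in $\ell^1(\Z)$. This one estimate gives the weak type maximal
inequalities and shows that ${\bf (H)}$ by itself implies the Ritt property.
Neither Calder\'on--Zygmund theory nor subordination of semigroups is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $\N=\{0,1,2,\dots\}$. For $a\in\ell^1(\Z)$, put
$\hat a(\theta)=\sum_k a(k)e^{ik\theta}$. We are interested in the action on
$\ell^1(\Z)$ of the convolution powers of a probability measure $\mu$.

\begin{defn}
A probability $\mu$ on $\Z$ is strictly aperiodic when $|\hat\mu|<1$ on
$(0,2\pi)$, that is, when no coset of a proper subgroup carries $\mu$. It
has bounded angular ratio (BAR) when, in addition,
$|1-\hat\mu|\le K(1-|\hat\mu|)$ for some constant $K$. It is Ritt, written
$\mu\in\RR$, when
\[
\sup_{n\ge1}n\|\mu^{*n}-\mu^{*(n+1)}\|_{\ell^1}<\infty\,.
\]
\end{defn}

For strictly aperiodic $\mu$, the BAR property characterizes the maximal
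inequality on $\ell^p(\Z)$, $p>1$, see \cite{BJR,CCL}. At $p=1$, Cuny
\cite{Cuny} considered two questions.

\smallskip
{\bf Question 1.} Given $m\in\N$, when is there $C_m$ such that, for all
$f\in\ell^1(\Z)$ and $\lambda>0$,
\begin{equation}\label{weak}
\#\Big\{k:\ \sup_{n\ge1}n^m|\mu^{*n}*(\delta_0-\mu)^{*m}*f(k)|\ge\lambda\Big\}
\le \frac{C_m}{\lambda}\|f\|_{\ell^1}\ ?
\end{equation}

{\bf Question 2.} When is $\mu$ Ritt?

\smallskip
For $m=0$, \eqref{weak} had been obtained for symmetric unimodal measures
\cite{BJR}, for centered strictly aperiodic measures with a second moment
\cite{BC}, and for some further centered measures \cite{Wedry}. Many Ritt
measures were found by Dungey \cite{Dungey}. Cuny's answers rest on the
following hypothesis.

\begin{defn}
A probability $\mu$ satisfies ${\bf (H)}$, written $\mu\in\HH$, when
$\hat\mu$ is $C^2$ on $[-\pi,\pi]\setminus\{0\}$ and, on $(0,\pi]$,
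\[
|\hat\mu|\le1-c\psi,\qquad |\theta\hat\mu'|\le C\psi,\qquad
|\hat\mu'|\le C\psi',\qquad |\theta\hat\mu''|\le C\psi'\,.
\]
Here $c,C>0$, and $\psi$ is some even continuous function on $[-\pi,\pi]$
which is $C^1$ away from $0$ and has $\psi(0)=0$.
\end{defn}

In \cite{Cuny}, \eqref{weak} is deduced from the theorem of Bellow and
Calder\'on \cite{BC}, which belongs to Calder\'on--Zygmund theory. The Ritt
property is proved separately, by three arguments. The first needs the extra
condition $\psi\le C\theta\psi'$. The second, for completely monotone
measures on $\N$, relies on the subordination theory of Gomilko and Tomilov
\cite{GT,GT1}. The third is an $L^2$ estimate for perturbations. More
recently, Hults and Reinhold-Larsson \cite{HR} proved square function and
variation inequalities, keeping the extra condition. Palai and Ray \cite{PR}
extended the result of \cite{BC} by a noncommutative Calder\'on--Zygmund
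decomposition.

We replace all these arguments by one estimate. Let
\[
Mf(k)=\sup_{r\in\N}\frac1{2r+1}\sum_{|j|\le r}|f(k+j)|\,.
\]

\begin{theo}\label{theo-H}
\begin{itemize}
\item[$(i)$] Convex combinations, convolutions and reflections of elements
of $\HH$ are in $\HH$.
\item[$(ii)$] The same holds for $\RR$.
\item[$(iii)$] For $\mu\in\HH$ and $m\in\N$, there is $C_m$ such that, for
every $f\in\ell^1(\Z)$,
\[
\sup_{n\ge1}n^m|\mu^{*n}*(\delta_0-\mu)^{*m}*f|\le C_m\,Mf\,.
\]
In particular, \eqref{weak} holds for every $m\in\N$.
\item[$(iv)$] $\HH\subset\RR$.
\end{itemize}
\end{theo}

This contains \cite[Theorem 1.2]{Cuny}, where \eqref{weak} is obtained for
$\mu\in\HH$ when $m=0$ and for $\mu\in\HH\cap\RR$ when $m\ge1$. We have not
found the pointwise bound or item $(iv)$ in the literature.

The next three statements are Theorems 1.3, 1.4 and 1.5 of \cite{Cuny}. By
item $(iv)$, only membership in $\HH$ has to be checked in them. A sequence
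is \emph{completely monotone} if it stays non-negative under all iterates of
$(u_k)\mapsto(u_k-u_{k+1})$.

\begin{theo}\label{second}
Every centered, strictly aperiodic probability on $\Z$ with a finite second
moment belongs to $\HH\cap\RR$.
\end{theo}

\begin{theo}\label{onesided}
Let $\mu\ne\delta_0$ be a probability on $\N$ with $(\mu(k))_{k\in\N}$
completely monotone.
\begin{itemize}
\item[$(i)$] The BAR property is equivalent to the existence of $C$ with
\begin{equation}\label{cns1}
\sum_{k=1}^nk\mu(k)\le Cn\sum_{k\ge n}\mu(k)\qquad\forall n\ge1\,.
\end{equation}
\item[$(ii)$] If $\mu$ has BAR and $\sigma$ is a probability on $\Z$ with a
finite second moment, then $\mu*\sigma$ and $\alpha\mu+(1-\alpha)\sigma$,
$0<\alpha\le1$, belong to $\HH\cap\RR$.
\end{itemize}
\end{theo}

\begin{theo}\label{centered}
Let $\mu\ne\delta_0$ be a centered probability on $\{-1\}\cup\N$ with
$(\mu(k))_{k\in\N}$ completely monotone.
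\begin{itemize}
\item[$(i)$] The BAR property is equivalent to the existence of $C$ with
\begin{equation}\label{cns2}
n\sum_{k\ge n}k\mu(k)\le C\sum_{k=1}^nk^2\mu(k)\qquad\forall n\ge1\,.
\end{equation}
\item[$(ii)$] Suppose that $\mu$ has BAR, and let $\sigma$ be a centered
probability on $\Z$ with $\sum_kk^2|\sigma(k)-c\mu(k)|<\infty$ for some
$c>0$. If $\mu$ has a finite second moment, suppose also that $\sigma$ is
strictly aperiodic. Then $\sigma\in\HH\cap\RR$. In particular,
$\mu\in\HH\cap\RR$.
\end{itemize}
\end{theo}

\noindent{\bf Remark.} Two provisos have been added to the statements in the
January 2016 arXiv version of \cite{Cuny}, whose numbering we follow. Both
are necessary. First, $\delta_0$ satisfies \eqref{cns1} and \eqref{cns2} but
is not strictly aperiodic; it belongs trivially to $\HH\cap\RR$. Second,
without the aperiodicity of $\sigma$ in Theorem \ref{centered}$(ii)$, one
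could take $\mu(k)=2^{-k-2}$ for $k\ge-1$ and
$\sigma=(\delta_{-1}+\delta_1)/2$. This $\sigma$ is not Ritt, because
$\hat\sigma(\pi)=-1$.

\medskip
Apart from calculus, we use two classical results.
\begin{itemize}
\item The Hardy--Littlewood inequality
$\#\{Mf\ge\lambda\}\le C\|f\|_{\ell^1}/\lambda$.
\item Hausdorff's theorem \cite[p.~108]{Widder}: a completely monotone
sequence $(u_k)_{k\in\N}$ has the form $u_k=\int_{[0,1]}r^k\nu(dr)$, with
$\nu$ a finite positive measure.
\end{itemize}

Several ideas come from earlier work. The double integration by parts is
from \cite{BC}, and the substitution $u=n\psi(\theta)$ is from \cite{Cuny}.
Lemma \ref{majorant} is an analogue, with $\Z$ and the circle interchanged,
of the results of Kolmogorov and Telyakovskii on series with quasi-convex
coefficients, see \cite{Tel}. It is a criterion for membership in Beurling's
algebra $A^*$, see \cite{BLT}, and we claim no novelty for it. The new step
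is Lemma \ref{imag}, which shows that the additional quantity required by
that criterion is already controlled by ${\bf (H)}$. A pointwise bound of
the same nature, for complete Bernstein functions, is used in \cite{GT1}.

Section 2 contains the proofs of Theorems \ref{theo-H} and \ref{second}.
Theorems \ref{onesided} and \ref{centered} are proved in Sections 3 and 4.
Section 5 answers a question of \cite{Cuny} on symmetric measures, and
Section 6 collects final comments.

\section{General estimates for maximal inequalities and the Ritt property}

Unless otherwise stated, $\theta,t\in(0,\pi]$. We write $A\lesssim B$ for
$A\le CB$, where $C$ may depend on $m$ and on the measures under study, but
not on $n,k,\theta,t$.

\subsection{A reformulation of hypothesis ${\bf (H)}$}

For $F$ continuous on $[0,\pi]$ and $C^2$ on $(0,\pi]$, set
\[
\Lambda_F(t)=\int_0^t\big(|F'(\theta)|+\theta|F''(\theta)|\big)\,d\theta\,.
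\]
Then
\begin{equation}\label{basic}
|F(t)-F(0)|\le\Lambda_F(t)\qquad\text{and}\qquad t|F'(t)|\le\Lambda_F(t)\,.
\end{equation}
For the second bound, integrate $(\theta F')'$ over $[\varepsilon,t]$ and
note that $\liminf_{\varepsilon\to0}\varepsilon|F'(\varepsilon)|=0$ when
$F'$ is integrable. For a probability $\mu$, write
$\Lambda_\mu=\Lambda_{\hat\mu}$ and $D_\mu=1-\re\hat\mu$, so that
\begin{equation}\label{chain}
1-|\hat\mu|\le D_\mu\le|1-\hat\mu|\le\Lambda_\mu\,.
\end{equation}

\begin{lem}\label{reform}
Let $\mu$ be a probability with $\hat\mu$ of class $C^2$ on $(0,\pi]$. Then
$\mu\in\HH$ if and only if
\begin{equation}\label{H}
\Lambda_\mu\lesssim1-|\hat\mu|\quad\text{on }(0,\pi]\,.
\end{equation}
If $\mu$ is strictly aperiodic and $\Lambda_\mu\lesssim D_\mu$ near $0$,
then $\mu\in\HH$ and $\mu$ has BAR.
\end{lem}

\begin{proof}
Under ${\bf (H)}$, $\Lambda_\mu\le2C\psi\lesssim1-|\hat\mu|$. Conversely,
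\eqref{H} and \eqref{basic} give ${\bf (H)}$ with
$\psi(\theta)=\Lambda_\mu(|\theta|)$.

If $\Lambda_\mu\lesssim D_\mu$ near $0$, then $\Lambda_\mu$ is finite and
tends to $0$ at $0$. Hence, near $0$,
\[
2(1-|\hat\mu|)\ge1-|\hat\mu|^2=2D_\mu-|1-\hat\mu|^2
\ge2D_\mu-\Lambda_\mu^2\gtrsim\Lambda_\mu\,.
\]
Away from $0$, \eqref{H} follows from strict aperiodicity and compactness.
Finally, \eqref{chain} and \eqref{H} give BAR.
\end{proof}

\subsection{Decreasing majorants}

\begin{lem}\label{majorant}
Let $a\in\ell^1(\Z)$ be real, with $F=\hat a$ of class $C^2$ on $(0,\pi]$
and
\[
N:=|F(0)|+\Lambda_F(\pi)+\int_0^\pi\frac{|\im F(\theta)|}{\theta}\,d\theta
<\infty\,.
\]
Then $\|a\|_{\ell^1}\le CN$ and $|a*f|\le CN\,Mf$ for all $f\in\ell^1(\Z)$,
with an absolute constant $C$.
\end{lem}

\begin{proof}
Fix a smooth real function $\phi$, supported in $[-1,1]$, with $\phi(x)=x$
near $0$. Put $g(x)=1-e^{-ix}-i\phi(x)$. Then
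\[
g(0)=g'(0)=0,\qquad |g(x)|\lesssim\min(1,x^2),\qquad
e^{-ix}=g''(x)+i\phi''(x)\,.
\]
Let $k\ne0$. Insert the last identity in
$\pi a(k)=\re\int_0^\pi F(\theta)e^{-ik\theta}d\theta$, and integrate the
term containing $g''$ twice by parts. The boundary terms at $0$ vanish,
since $|F|$ and $\theta|F'|$ are at most $N$ by \eqref{basic}. At $\pi$, the
product $F(\pi)g'(k\pi)=i(-1)^kF(\pi)$ is purely imaginary. Therefore
\begin{align*}
\pi a(k)={}&\frac1{k^2}\re\Big(\int_0^\pi F''(\theta)g(k\theta)\,d\theta
-F'(\pi)g(k\pi)\Big)\\
&-\int_0^\pi\im F(\theta)\,\phi''(k\theta)\,d\theta\,.
\end{align*}
Let $p_\theta(k)=\theta/(1+k^2\theta^2)$. We have
$|g(k\theta)|/k^2\lesssim\theta p_\theta(k)$ and
$|\phi''(k\theta)|\lesssim p_\theta(k)/\theta$, so
\[
|a(k)|\lesssim b(k):=Np_\pi(k)
+\int_0^\pi\Big(\theta|F''(\theta)|+\frac{|\im F(\theta)|}\theta\Big)
p_\theta(k)\,d\theta\,.
\]
This also holds for $k=0$, as $|a(0)|\le\sup|F|\le N$. Since
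$\|p_\theta\|_{\ell^1}\le\theta+\pi$, we get $\|b\|_{\ell^1}\le4\pi N$.
Moreover, $b$ is even and non-increasing on $\N$. Writing
$b=\sum_{r\ge0}(b(r)-b(r+1)){\bf 1}_{[-r,r]}$ gives
$b*|f|\le\|b\|_{\ell^1}Mf$.
\end{proof}

The last term of $N$ is not controlled by $\Lambda_F$ for a general $F$.
For the transform of a probability, however, it is.

\begin{lem}\label{imag}
If $\mu$ is a probability with $\hat\mu$ of class $C^2$ on $(0,\pi]$ and
$\Lambda_\mu(\pi)<\infty$, then
\[
\int_0^t\frac{|\im\hat\mu(\theta)|}{\theta}\,d\theta\lesssim\Lambda_\mu(t)\,.
\]
\end{lem}

\begin{proof}
Let $v=\im\hat\mu$. Integrating the derivative of
$s\mapsto(4s-3s^2)v(s\theta)$ over $[0,1]$ gives $v=A+B$, where
\[
A(\theta)=\int_0^1(4-6s)v(s\theta)\,ds,\qquad
B(\theta)=\theta\int_0^1(4s-3s^2)v'(s\theta)\,ds\,.
\]
First,
\[
\int_0^t\frac{|B(\theta)|}\theta\,d\theta
\le4\int_0^1\!\int_0^t s|v'(s\theta)|\,d\theta\,ds\le4\Lambda_\mu(t)\,.
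\]
Next, $A(\theta)=\sum_k\mu(k)S(k\theta)$ with
$S(x)=\int_0^1(4-6s)\sin(sx)\,ds$. The weight was chosen so that
$\int_0^1(4-6s)s\,ds=0$, whence $|S(x)|\lesssim|x|^3$. An integration by
parts gives $|S(x)|\lesssim1/|x|$. Thus, for $k\neq0$,
\[
\int_0^t\frac{|S(k\theta)|}\theta\,d\theta\lesssim\min(1,k^2t^2)
\lesssim1-\frac{\sin kt}{kt}=\frac1t\int_0^t(1-\cos k\theta)\,d\theta\,.
\]
Summing against the non-negative weights $\mu(k)$ and using \eqref{chain},
\[
\int_0^t\frac{|A(\theta)|}\theta\,d\theta
\lesssim\frac1t\int_0^tD_\mu(\theta)\,d\theta\le\Lambda_\mu(t)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-H}$(iii)$ and $(iv)$]
Let $\mu\in\HH$ and
\[
\Psi(t)=\int_0^t\Big(|\hat\mu'|+\theta|\hat\mu''|
+\frac{|\im\hat\mu|}\theta\Big)d\theta\,.
\]
By Lemmas \ref{reform} and \ref{imag}, $\Psi\lesssim1-|\hat\mu|$. Fix
$\theta$, and write $\Psi$ for $\Psi(\theta)$. With $c>0$ independent of
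$\theta$, the inequalities
\[
|z|\le1-c\Psi,\qquad |1-z|\le\Psi
\]
hold at $z=\hat\mu(\theta)$. Hence they hold on the vertical segment $I$
joining $\re\hat\mu(\theta)$ to $\hat\mu(\theta)$. For
$P(z)=n^mz^n(1-z)^m$, Leibniz's rule then gives
\[
\sup_I|P^{(j)}|\lesssim n^j(1+n\Psi)^me^{-cn\Psi}\qquad(j=1,2)\,.
\]
The transform of $a=n^m\mu^{*n}*(\delta_0-\mu)^{*m}$ is $F=P(\hat\mu)$. It
satisfies
\[
F'=P'(\hat\mu)\hat\mu',\qquad
F''=P'(\hat\mu)\hat\mu''+P''(\hat\mu)(\hat\mu')^2,\qquad
|\im F|\le|\im\hat\mu|\sup_I|P'|\,,
\]
the last because $P$ is real on $\R$. By \eqref{basic},
$\theta|\hat\mu'|^2\le\Psi\Psi'$. Hence
\[
|F'|+\theta|F''|+\frac{|\im F|}\theta
\lesssim(1+n\Psi)^{m+1}e^{-cn\Psi}\,n\Psi'\,.
\]
The integral of the right-hand side over $(0,\pi]$ is at most
$\int_0^\infty(1+u)^{m+1}e^{-cu}du$, and $|F(0)|\le1$. So Lemma
\ref{majorant} applies with $N$ bounded independently of $n$. Its pointwise
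bound and the Hardy--Littlewood inequality give $(iii)$. Its $\ell^1$ bound,
for $m=1$, is $(iv)$.
\end{proof}

\subsection{Stability}

\begin{lem}\label{stable}
Let $\mu,\sigma$ be probabilities whose transforms are $C^2$ on $(0,\pi]$.
If
\[
\Lambda_\mu+\Lambda_\sigma\lesssim\max(1-|\hat\mu|,\,1-|\hat\sigma|)\,,
\]
then $\mu*\sigma$ and $\alpha\mu+(1-\alpha)\sigma$, $0<\alpha<1$, belong to
$\HH$.
\end{lem}

\begin{proof}
For either measure $\tau$, we have
$1-|\hat\tau|\gtrsim\max(1-|\hat\mu|,1-|\hat\sigma|)$ and
$\Lambda_\tau\lesssim\Lambda_\mu+\Lambda_\sigma$. For the convolution, the
latter follows from Leibniz's rule and
$\theta|\hat\mu'\hat\sigma'|\le\Lambda_\mu(\pi)|\hat\sigma'|$. Thus $\tau$
satisfies \eqref{H}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-H}$(i)$ and $(ii)$]
Reflection conjugates $\hat\mu$ and preserves $\ell^1$ norms, so it
preserves both classes. The rest of $(i)$ follows from Lemmas \ref{reform}
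and \ref{stable}.

Item $(ii)$ is known \cite[Proposition 3.2]{Dungey}; we recall the argument,
as in \cite{Cuny}. Put $r_\mu(n)=\|\mu^{*n}*(\delta_0-\mu)\|_{\ell^1}$, and
suppose that $r_\mu(n),r_\sigma(n)\le C/(n+1)$ for $n\in\N$. Since
$\delta_0-\mu*\sigma=(\delta_0-\mu)+\mu*(\delta_0-\sigma)$, we have
$r_{\mu*\sigma}\le r_\mu+r_\sigma$. For $\tau=\alpha\mu+(1-\alpha)\sigma$,
\[
\alpha\|\tau^{*n}*(\delta_0-\mu)\|_{\ell^1}
\le\sum_{k=0}^n\binom nk\alpha^{k+1}(1-\alpha)^{n-k}\frac C{k+1}
\le\frac C{n+1}\,.
\]
Adding the corresponding bound for $\sigma$ gives $r_\tau(n)\le2C/(n+1)$.
\end{proof}

\subsection{The case of a finite second moment}

Let $\sigma\ne\delta_0$ be a centered probability with $\hat\sigma$ of class
$C^2$ on $(0,\pi]$. Then
\begin{equation}\label{cent}
\Lambda_\sigma(t)\le t\int_0^t|\hat\sigma''(\theta)|\,d\theta\,,
\qquad\text{and}\qquad D_\sigma(t)\gtrsim t^2\ \text{ near }0\,.
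\end{equation}
Indeed, $\hat\sigma'$ is continuous and vanishes at $0$, so
$\int_0^t|\hat\sigma'|\le\int_0^t(t-\theta)|\hat\sigma''|\,d\theta$. Also
$D_\sigma(t)\ge\sigma(k)(1-\cos kt)$ for every $k$.

If $\sigma$ has a finite second moment, then $\hat\sigma''$ is continuous
and bounded, and \eqref{cent} gives $\Lambda_\sigma\lesssim D_\sigma$ near
$0$. By Lemma \ref{reform}, this proves Theorem \ref{second}.

\section{Completely monotone measures without first moment}

From now on, $\mu\ne\delta_0$ is a probability such that
\begin{equation}\label{CM}
\mu(k)=\int_{[0,1)}r^k\,\nu(dr)\qquad\forall k\ge1\,,
\end{equation}
with $\nu$ finite and positive. In Theorems \ref{onesided} and
\ref{centered} this holds by Hausdorff's theorem, summability ruling out an
atom at $1$. In all our applications $\mu$ charges some $k\ge1$. It then
charges every $k\ge1$, and so is strictly aperiodic. Put
\[
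G(\theta)=\sum_{k\ge1}\mu(k)e^{ik\theta},\qquad
Q(t)=\sum_{k\ge1}\mu(k)\min(1,k^2t^2)\,.
\]
The next lemma is all that we need from \eqref{CM} in Sections 3 and 4.

\begin{lem}\label{CMlem}
The function $G$ is smooth on $(0,2\pi)$, and on $(0,\pi]$
\begin{gather}
|G^{(j)}(\theta)|\lesssim\sum_{k\ge1}k^j\mu(k)e^{-k\theta}\qquad(j=1,2)\,,
\label{upper}\\
Q(t)\lesssim\sum_{k\ge1}\mu(k)(1-\cos kt)\le D_\mu(t)\,.\label{lower}
\end{gather}
\end{lem}

\begin{proof}
Let $w=re^{i\theta}$ and $x=re^{-\theta}$. We have
$G=\int\frac w{1-w}\,\nu(dr)$, which may be differentiated under the
integral sign on $(0,2\pi)$. From $|1-w|^2=(1-r)^2+4r\sin^2(\theta/2)$ we
get $1-x\le1-r+r\theta\le3|1-w|$. Also $|w|\le e^\pi x$. Therefore, for
$j=1,2$,
\[
\Big|\frac{d^j}{d\theta^j}\,\frac w{1-w}\Big|
\le\frac{2|w|}{|1-w|^{j+1}}\lesssim\frac x{(1-x)^{j+1}}
\le\sum_{k\ge1}k^jx^k\,.
\]
Integration against $\nu$ gives \eqref{upper}.

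The sequence $(\mu(k))_{k\ge1}$ decreases to $0$, so it is a non-negative
combination of the sequences ${\bf 1}_{[1,L]}$. It suffices to prove the
first inequality in \eqref{lower} for these, uniformly in $L$. If
$Lt\le\pi$, use $1-\cos kt\ge2k^2t^2/\pi^2$ in each term. If $Lt>\pi$, then
\[
\sum_{k=1}^L(1-\cos kt)=L+\frac12-\frac{\sin((L+\frac12)t)}{2\sin(t/2)}
\ge L-\frac\pi{2t}\ge\frac L2\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{onesided}]
Suppose that $\mu$ has BAR, so that $|\im\hat\mu|\le KD_\mu$ on $\R$. With
$h(x)=\sin x-K(1-\cos x)$, this gives $\sum_k\mu(k)h(k\theta)\le0$. Now
$h(x)\ge x/2$ on some interval $[0,\varepsilon]$, and $h\ge-(1+2K)$
everywhere. Taking $\theta=\varepsilon/n$, we obtain
\[
\frac\varepsilon{2n}\sum_{k=1}^nk\mu(k)\le(1+2K)\sum_{k>n}\mu(k)\,,
\]
and \eqref{cns1} follows.

Conversely, assume \eqref{cns1} and let $n=\lceil1/t\rceil$, so that
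$1\le nt\le1+\pi$. Then
$t\sum_{k<n}k\mu(k)\lesssim\sum_{k\ge n}\mu(k)\le Q(t)$. Hence, by Lemma
\ref{CMlem},
\begin{equation}\label{one}
\begin{split}
\Lambda_\mu(t)&\lesssim\sum_{k\ge1}\mu(k)\int_0^{kt}(1+x)e^{-x}dx\\
&\lesssim\sum_{k\ge1}\mu(k)\min(1,kt)\lesssim Q(t)\lesssim D_\mu(t)\,.
\end{split}
\end{equation}
By Lemma \ref{reform}, $\mu\in\HH$ and $\mu$ has BAR. This proves $(i)$, and
the case $\alpha=1$ of $(ii)$.

If $\sigma$ has a finite second moment, then $\Lambda_\sigma(t)\lesssim t$.
The term $k=1$ in \eqref{one} shows that $t\lesssim D_\mu(t)$. Thus
$\Lambda_\sigma\lesssim\Lambda_\mu\lesssim1-|\hat\mu|$, and Lemma
\ref{stable} gives the rest of $(ii)$.
\end{proof}

\section{Completely monotone measures with a first moment}

\begin{proof}[Proof of Theorem \ref{centered}]
Suppose that $\mu$ has BAR, so that $|\im\hat\mu|\le KD_\mu$ on $\R$. Let
$h(x)=x-\sin x-K(1-\cos x)$. As $\mu$ is centered,
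$\sum_k\mu(k)h(k\theta)\le0$. Now $h(x)\ge x/2$ for $x\ge R:=2+4K$, and
$h(x)\ge-(1+K)x^2/2$ everywhere. Taking $\theta=R/n$, we obtain
\[
n\sum_{k\ge n}k\mu(k)\le(1+K)R\Big(\mu(-1)+\sum_{1\le k<n}k^2\mu(k)\Big)\,.
\]
Since $\mu(1)>0$, this implies \eqref{cns2}.

Now assume \eqref{cns2}, and let $\sigma$ be as in $(ii)$. We show that
$\sigma$ lies in $\HH$ and has BAR. The choice $\sigma=\mu$ then completes
the proof of $(i)$ as well.

First, $\sigma$ is strictly aperiodic. Otherwise it would vanish on an
infinite arithmetic progression in $\N$, along which $k^2\mu(k)$ would be
summable. By monotonicity $\mu$ would have a finite second moment, and in
that case strict aperiodicity was assumed.

Let $n=\lceil1/t\rceil$. By \eqref{cns2},
$t\sum_{k\ge n}k\mu(k)\lesssim t^2\sum_{k=1}^nk^2\mu(k)\lesssim Q(t)$. The
function $\hat\sigma-cG$ is $C^2$ on $\R$, so \eqref{cent} and \eqref{upper}
give
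\[
\Lambda_\sigma(t)\lesssim t^2+\sum_{k\ge1}\mu(k)\,kt\min(1,kt)
\lesssim t^2+Q(t)\,.
\]
On the other hand, by \eqref{lower},
\[
cQ(t)\lesssim cD_\mu(t)
\le D_\sigma(t)+\frac{t^2}2\sum_kk^2|\sigma(k)-c\mu(k)|\,.
\]
Since $t^2\lesssim D_\sigma(t)$ near $0$, we conclude that
$\Lambda_\sigma\lesssim D_\sigma$ near $0$. Lemma \ref{reform} applies.
\end{proof}

\section{Symmetric measures}

Theorem 5.1 of \cite{Cuny} treats symmetric measures satisfying \eqref{CM}
under one of two conditions on their tails. Section 6 of that paper asks
whether these conditions can be removed. They can.

\begin{theo}\label{symmetric}
Every symmetric probability satisfying \eqref{CM} belongs to $\HH$. It is
therefore Ritt and satisfies \eqref{weak} for every $m\in\N$.
\end{theo}

\begin{proof}
We may assume that $\mu\ne\delta_0$. We have
\[
\hat\mu(\theta)=\mu(0)+2\re G(\theta)
=\mu(0)+\int\Big(\frac{1-r^2}{|1-re^{i\theta}|^2}-1\Big)\nu(dr)\,,
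\]
which is non-increasing on $[0,\pi]$. Hence $\int_0^t|\hat\mu'|=D_\mu(t)$.
By Lemma \ref{CMlem},
\[
\int_0^t\theta|\hat\mu''|\,d\theta
\lesssim\sum_{k\ge1}\mu(k)\int_0^{kt}xe^{-x}dx\lesssim Q(t)\lesssim D_\mu(t)\,.
\]
So $\Lambda_\mu\lesssim D_\mu$, and Lemma \ref{reform} applies.
\end{proof}

\section{Discussion and remaining questions}

Our bound is a bound on kernels, so it applies directly to dynamical
systems. If $\tau$ is invertible and measure preserving,
$Tf=\sum_k\mu(k)f\circ\tau^k$ and $\mu\in\HH$, then
$\sup_nn^m|T^n(I-T)^mf|$ is dominated by a multiple of the two-sided ergodic
maximal function of $|f|$.

The method needs two derivatives of $\hat\mu$ away from $0$. It therefore
does not decide two other questions raised in \cite{Cuny}: whether BAR alone
implies the Ritt property (see also \cite{Dungey}), and whether monotonicity
can replace \eqref{CM} in the Ritt assertion of Theorem \ref{symmetric}.

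\begin{thebibliography}{99}

\bibitem{BLT} E. S. Belinskii, E. R. Liflyand and R. M. Trigub, \emph{The
Banach algebra $A^*$ and its properties}, J. Fourier Anal. Appl. 3 (1997),
103--129.

\bibitem{BC} A. Bellow and A. P. Calder\'on, \emph{A weak-type inequality
for convolution products}, in: Harmonic Analysis and Partial Differential
Equations, Univ. Chicago Press, 1999, 41--48.

\bibitem{BJR} A. Bellow, R. Jones and J. Rosenblatt, \emph{Almost everywhere
convergence of convolution powers}, Ergodic Theory Dynam. Systems 14 (1994),
415--432.

\bibitem{CCL} G. Cohen, C. Cuny and M. Lin, \emph{Almost everywhere
convergence of powers of some positive $L_p$ contractions}, J. Math. Anal.
Appl. 420 (2014), 1129--1153.

\bibitem{Cuny} C. Cuny, \emph{On the Ritt property and weak type maximal
inequalities for convolution powers on $\ell^1(\Z)$}, Studia Math. 235
(2016), 47--85; arXiv:1601.05618.

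\bibitem{Dungey} N. Dungey, \emph{Subordinated discrete semigroups of
operators}, Trans. Amer. Math. Soc. 363 (2011), 1721--1741.

\bibitem{GT} A. Gomilko and Yu. Tomilov, \emph{On subordination of
holomorphic semigroups}, Adv. Math. 283 (2015), 155--194.

\bibitem{GT1} A. Gomilko and Yu. Tomilov, \emph{On discrete subordination of
power bounded and Ritt operators}, arXiv:1504.00563.

\bibitem{HR} J. Hults and K. Reinhold-Larsson, \emph{Square functions and
variational estimates for Ritt operators on $L^1$}, arXiv:2507.07256.

\bibitem{PR} S. Palai and S. K. Ray, \emph{Maximal ergodic theorems for
operators with finite peripheral spectrum}, arXiv:2606.16506.

\bibitem{Tel} S. A. Telyakovskii, \emph{Integrability of the monotone
majorant of the sum of a trigonometric series with quasiconvex
coefficients}, Math. Notes 46 (1989), 658--663.

\bibitem{Wedry} C. M. Wedrychowicz, \emph{Almost everywhere convergence of
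convolution powers without finite second moment}, Ann. Inst. Fourier 61
(2011), 401--415.

\bibitem{Widder} D. V. Widder, \emph{The Laplace Transform}, Princeton Univ.
Press, 1941.

\end{thebibliography}

\end{document}
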